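\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ess}{\operatorname{Ess}}
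\newcommand{\Mthree}{M_{3,\RR}}
\newcommand{\Ce}{C_{ec}}
\newcommand{\Cd}{C_{dc}}
\newcommand{\eps}{\varepsilon}

\title[A Short Proof of the Upper Bounds on the Comon Rank Gap]
{A Short Proof of the Upper Bounds on the Comon Rank Gap of Real Symmetric Third-Order Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a real symmetric third-order tensor with CP rank $r$, symmetric
rank $s$, essential dimension $d$ and rank excess $e=r-d$. Li recently
bounded the Comon rank gap $\Delta=s-r$ by a function of $e$ and by a
function of $d$. We give a short proof of both bounds in a stronger form:
$\Delta=0$ for $e\le3$, and in all cases
\[
\Delta\le\min\bigl\{7e,\ \lfloor d^2/4\rfloor-e,\ 3d(d+4)/16\bigr\}.
\]
The proof has two independent parts. Linear algebra shows that every CP
decomposition of a symmetric tensor splits into symmetric blocks, where a
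block of essential dimension $n$ has at least $2n-1$ terms. A perturbation
of the Fermat cubic shows that every real cubic in $n$ variables is a sum
of $n+\lfloor n^2/4\rfloor$ cubes, and that seven cubes suffice for $n=4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A symmetric tensor $\T\in\Sym^3(\set U)$ on a real vector space $\set U$
has two natural ranks \cite{CGLM}. Its \emph{CP rank} $r(\T)$ counts the
terms in a shortest expression $\T=\sum_i\va_i\otimes\vb_i\otimes\vc_i$.
Its \emph{symmetric rank}, or \emph{Waring rank}, $s(\T)$ counts the terms
in a shortest expression as a sum of cubes. Both are at least the
\emph{essential dimension} $d(\T)$, the rank of a flattening. Following
Li \cite{Li}, we call
\[
\Delta(\T)=s(\T)-r(\T)\qquad\text{and}\qquad e(\T)=r(\T)-d(\T)
\]
the \emph{Comon rank gap} and the \emph{rank excess}.

\emph{Comon's conjecture} predicted that the gap always vanishes. Zhang,
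Huang and Qi \cite{ZHQ} confirmed this when the CP rank is at most the
order, Friedland \cite{Friedland} when the excess is at most one, and
Seigal \cite{Seigal} for complex cubic surfaces. The conjecture fails in
general. Lovitz \cite{Lovitz} gave a rational example with
$(d,r,s)=(27,55,56)$, and direct sums of it have gaps two and three
\cite{LiGap}. The earlier constructions of Shitov and of Wang and Seigal
are reviewed in \cite{Li}.

In the opposite direction, the main result of \cite{Li} is the estimate
\begin{equation}\label{eq:Li}
\Delta(\T)\le\min\bigl\{\Ce(e(\T)),\ \Cd(d(\T))\bigr\},
\end{equation}
where
\[
\Ce(e)=\begin{cases}0,&0\le e\le3,\\ 9e-3,&e\ge4,\end{cases}
\qquad
\Cd(d)=\begin{cases}0,&d=0,\\ (d^2-4d+10)/3,&1\le d\le18,\\
(d^2+d+6)/4,&d\ge19.\end{cases}
\]
There the range $e\le3$ is treated by passing to partially symmetric
decompositions, classifying configurations of bivectors, and running a
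descent. It also needs a long case analysis of quaternary cubics, which
rests on Sylvester's pentahedral theorem and on the ternary classification
of \cite{Banchi}. The dimension bound uses the Alexander--Hirschowitz
theorem \cite{AH}, together with Stiefel--Whitney classes and Bertini
theorems in six variables. We know of no other proof of \eqref{eq:Li}.

This paper proves \eqref{eq:Li}, with smaller bounds, without any of these
tools. One extremal argument splits a CP decomposition into symmetric
blocks that satisfy $r\ge2d-1$. A block of excess at most three then has at
most four variables, and in that range $2d-1$ cubes always suffice. The
linear bound follows from the same splitting, and the dimension bound
follows from a new estimate for the maximum real Waring rank. Beyond linear
algebra and calculus we use only the classical theorem of Gordan and
Noether, in order to discard quaternary cubics with zero Hessian.

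Several ideas come from earlier work. The use of the bivectors
$\vb_i\wedge\vc_i$ and of their supports is taken from \cite{Li}. The way
we enlarge a set of bivectors is a skew-symmetric version of the ear
decomposition argument of Lovitz and Petrov \cite{LP}. Removing a variable
by decomposing a polar quadric goes back to \cite{BBS,Jelisiejew}. Making
the remainder approach a Fermat cubic is the idea behind the shifted
maximum-rank estimate of \cite{Li}, and we realize it by an explicit
identity. Passing from an open set of forms to all forms by scaling follows
Blekherman and Teitler \cite{BT}.

Section~\ref{sec:prelim} collects the standard facts we need, and
Section~\ref{sec:main} states two theorems and three supporting
propositions. The splitting is proved in Section~\ref{sec:split} and the
Waring-rank estimates in Section~\ref{sec:waring}.
Section~\ref{sec:assembly} deduces the theorems, and
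Section~\ref{sec:conclusion} describes the next case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ranks and cubic forms}

Vector spaces are real and of finite dimension. The \emph{essential space}
$\Ess(\T)$ of a symmetric tensor is the image of the flattening
$\set U^*\otimes\set U^*\to\set U$, which is the same in all three modes.
Thus $d(\T)=\dim\Ess(\T)$ and $\T\in\Sym^3(\Ess(\T))$. Each of the three
factor lists of a CP decomposition spans a space containing $\Ess(\T)$.
The functions $d$, $r$ and $s$ are subadditive.

We regard symmetric tensors as cubic forms, written in ordinary letters,
and vectors as linear forms. A real multiple of a cube is a cube, so $s$ is
unchanged by nonzero scalars. Let $\Mthree(n)$ be the largest symmetric
rank of a real cubic in $n$ variables; then $s(\T)\le\Mthree(d(\T))$.
Symmetrizing a minimum CP decomposition and using
\[
24abc=(a+b+c)^3+(a-b-c)^3+(b-c-a)^3+(c-a-b)^3
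\]
gives
\begin{equation}\label{eq:four}
s(\T)\le4r(\T).
\end{equation}

\subsection{Two classical results}

Sylvester's inequality states that
\begin{equation}\label{eq:sylvester}
\rank\mathbf X+\rank\mathbf Y\le n+\rank(\mathbf X\mathbf Y^{\mathsf T})
\end{equation}
for matrices $\mathbf X$ and $\mathbf Y$ with $n$ columns. We identify
$\vb\wedge\vc$ with the skew-symmetric matrix
$\vb\vc^{\mathsf T}-\vc\vb^{\mathsf T}$. A nonzero bivector then has rank
at least two.

\begin{lemma}[Support of a sum of bivectors]\label{lem:support}
Let $\om=\sum_{i=1}^k\lambda_i\,\vb_i\wedge\vc_i$ with all $\lambda_i\ne0$.
Then
\[
\dim\Span\{\vb_1,\vc_1,\dots,\vb_k,\vc_k\}\le k+\tfrac12\rank\om.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:sylvester} with $n=2k$ to the matrix $\mathbf X$ with
columns $\lambda_i\vb_i,-\lambda_i\vc_i$ and the matrix $\mathbf Y$ with
columns $\vc_i,\vb_i$. Both have the displayed span as column space, and
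$\mathbf X\mathbf Y^{\mathsf T}=\om$.
\end{proof}

The theorem of Gordan and Noether \cite{GN} states that if the Hessian
determinant of a complex form in at most four variables vanishes
identically, then its first partial derivatives are linearly dependent; see
\cite{BFP} for a modern proof. For a real form the dependence can be taken
real, so a real linear change of coordinates eliminates one variable.

\section{Main results}\label{sec:main}

\subsection{The bound in terms of rank excess}

\begin{theorem}[Excess bound]\label{thm:excess}
Let $\T\in\Sym^3(\set U)$. Then $\Delta(\T)\le7e(\T)$, and $\Delta(\T)=0$
if $e(\T)\le3$. In particular, $\Delta(\T)\le\Ce(e(\T))$.
\end{theorem}

Two propositions support this theorem. Given a decomposition
$\T=\sum_{i\in I}\va_i\otimes\vb_i\otimes\vc_i$ and a subset $S\subseteq I$,
write $\T_S$ for the sum of the terms indexed by $S$.

\begin{proposition}[Symmetric splitting]\label{prop:split}
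For every CP decomposition of a symmetric third-order tensor, the index set
$I$ can be partitioned into nonempty sets $S$ such that each $\T_S$ is
symmetric and
\[
|S|\ge2d(\T_S)-1.
\]
\end{proposition}

\begin{proposition}[At most four variables]\label{prop:small}
For $1\le n\le4$, one has $\Mthree(n)\le2n-1$.
\end{proposition}

The second statement is known: see \cite{Banchi} for $n=3$ and \cite{Li}
for $n=4$. We give a new proof.

\subsection{The bound in terms of essential dimension}

\begin{theorem}[Dimension bound]\label{thm:dimension}
Let $\T\in\Sym^3(\set U)$ and $d=d(\T)$. Then
\[
\Delta(\T)\le\min\Bigl\{\Bigl\lfloor\frac{d^2}4\Bigr\rfloor-e(\T),\
\frac{3d(d+4)}{16}\Bigr\}
\qquad\text{and}\qquad\Delta(\T)\le\Cd(d).
\]
\end{theorem}

The additional input is the following estimate.

\begin{proposition}[Maximum real Waring rank]\label{prop:max}
For every $n\ge1$,
\[
\Mthree(n)\le n+\Bigl\lfloor\frac{n^2}4\Bigr\rfloor
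=2n-1+\Bigl\lfloor\frac{(n-2)^2}4\Bigr\rfloor.
\]
\end{proposition}

\subsection{The joint bound}

The last assertions of the two theorems give the main result of \cite{Li}.

\begin{corollary}[Li's estimate]
Every real symmetric third-order tensor satisfies \eqref{eq:Li}.
\end{corollary}

\section{Splitting into symmetric blocks}\label{sec:split}

This section is devoted to Proposition~\ref{prop:split}. Fix a
decomposition $\T=\sum_{i\in I}\va_i\otimes\vb_i\otimes\vc_i$ of a
symmetric tensor. For $S\subseteq I$, put
\[
\set A_S=\Span\{\va_i:i\in S\},\qquad
\set C_S=\Span\{\vc_i:i\in S\},\qquad
\mu(S)=\dim\set A_S+\dim\set C_S.
\]
The key point is that a partial sum which is not yet symmetric can be
enlarged while $\mu$ grows by at most one per new term.

\begin{lemma}[Enlargement]\label{lem:enlarge}
If $\T_S$ is not symmetric, then there is a nonempty
$E\subseteq I\setminus S$ with $\mu(S\cup E)\le\mu(S)+|E|$.
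\end{lemma}

\begin{proof}
The transpositions $(12)$ and $(23)$ generate $\mathfrak S_3$, and
exchanging $\va_i$ with $\vc_i$ for all $i$ changes neither $\T$ nor $\mu$.
We may therefore assume that $\T_S$ is not symmetric in its last two modes.
With $\om_i=\vb_i\wedge\vc_i$, we then have
\begin{equation}\label{eq:alt}
\sum_{i\in I}\va_i\otimes\om_i=0,\qquad
\sum_{i\in S}\va_i\otimes\om_i\ne0.
\end{equation}
Let $J=I\setminus S$. For $E\subseteq J$, define
\[
\set L_E=\Span\{\om_i:i\in E\},\quad
\set H_E=\Span\{\vb_i,\vc_i:i\in E\},\quad
h(E)=\dim\bigl((\set H_E+\set C_S)/\set C_S\bigr).
\]
Call $E$ \emph{admissible} if it is nonempty and $h(E)\le\dim\set L_E$.

\smallskip
\noindent\emph{An admissible set exists.}
By \eqref{eq:alt}, there is $\alpha\in\set U^*$ such that
$\om=\sum_{i\in S}\alpha(\va_i)\om_i$ is nonzero, and $\om\in\set L_J$.
Write $\om=\sum_{i\in E}\lambda_i\om_i$, where $E\subseteq J$, the $\om_i$
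with $i\in E$ are independent, and all $\lambda_i\ne0$. By its definition,
$\om$ maps to zero in $\bigwedge^2(\set U/\set C_S)$.
Lemma~\ref{lem:support}, applied in $\set U/\set C_S$, gives
$h(E)\le|E|=\dim\set L_E$.

\smallskip
\noindent\emph{A maximal admissible set $E$ satisfies
$\set L_E\cap\set L_{J\setminus E}=0$.}
Otherwise take a minimal $K\subseteq J\setminus E$ with
$\set L_E\cap\set L_K\ne0$, and a nonzero element
$\om'=\sum_{i\in K}\lambda_i\om_i$ of this intersection. By minimality, all
$\lambda_i$ are nonzero, the $\om_i$ with $i\in K$ are independent, and
$\set L_E\cap\set L_{K\setminus\{j\}}=0$ for $j\in K$. Hence
\[
\dim\set L_{E\cup K}\ge\dim\set L_E+|K|-1.
\]
The column space of $\om'$ lies in $\set H_E\cap\set H_K$, so
Lemma~\ref{lem:support} gives
\[
h(E\cup K)-h(E)\le\dim\set H_K-\rank\om'
\le|K|-\tfrac12\rank\om'\le|K|-1.
\]
Thus $E\cup K$ is admissible, which contradicts maximality.

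\smallskip
\noindent\emph{This set has the required property.}
Let $\bar\va_i$ be the class of $\va_i$ in $\set U/\set A_S$. By
\eqref{eq:alt}, $\sum_{i\in J}\bar\va_i\otimes\om_i=0$. Since
$\set L_E\cap\set L_{J\setminus E}=0$, it follows that
$\sum_{i\in E}\bar\va_i\otimes\om_i=0$. Apply \eqref{eq:sylvester} to the
matrices whose columns are the coordinate vectors of the $\bar\va_i$ and of
the $\om_i$, for $i\in E$. This gives
\[
\dim\set A_{S\cup E}-\dim\set A_S\le|E|-\dim\set L_E.
\]
Admissibility gives
$\dim\set C_{S\cup E}-\dim\set C_S\le h(E)\le\dim\set L_E$.
Adding the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
We may assume $I\ne\emptyset$. Choose a maximal nonempty $S\subseteq I$
with $\mu(S)\le|S|+1$; singletons satisfy this inequality. By
Lemma~\ref{lem:enlarge}, $\T_S$ is symmetric. Its essential space lies in
both $\set A_S$ and $\set C_S$, so $2d(\T_S)\le\mu(S)\le|S|+1$. The tensor
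$\T_{I\setminus S}=\T-\T_S$ is also symmetric, and induction on $|I|$
finishes the proof.
\end{proof}

\begin{remark}[Comparison with related results]
The splitting theorem of \cite{LP} concerns linear dependences among
arbitrary product tensors, whereas Proposition~\ref{prop:split} concerns
symmetry of partial sums. The threshold $2d-1$ is the one familiar from the
fact that the ideal of at most $2d-2$ points in linearly general position
in $\mathbb P^{d-1}$ is generated by quadrics \cite{GL}. Neither result is
used here.
\end{remark}

\section{Maximum real Waring rank}\label{sec:waring}

We now prove Propositions~\ref{prop:max} and~\ref{prop:small}. Let $f$ be a
nonzero real cubic in $n=m+1\ge2$ variables, and fix a point where $f\ne0$.
Choose coordinates $t,x_1,\dots,x_m$ in which this point lies on the
$t$-axis. After rescaling $t$, completing the cube in $t$, and
diagonalizing a quadratic form, we have
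\begin{equation}\label{eq:normal}
f=t^3+3tQ+G,\qquad Q=\sum_{i=1}^mq_ix_i^2,\qquad G\in\Sym^3(\set W),
\end{equation}
where $q_i\in\{0,1,-1\}$ and $\set W=\Span\{x_1,\dots,x_m\}$. The chosen
point still lies on the $t$-axis. Let $F=x_1^3+\dots+x_m^3$ be the Fermat
cubic.

\subsection{Removing one variable}

At the cost of $m+1$ cubes, $f$ can be replaced by a cubic in $m$ variables
arbitrarily close to $F$.

\begin{lemma}[Reduction to the Fermat cubic]\label{lem:reduce}
For small $\eps\ne0$ there are cubics $P_\eps\in\Sym^3(\set W)$,
independent of $G$, such that $P_\eps=O(\eps)$ and
\[
s(t^3+3tQ+G)\le m+1+s(F-\eps G+\eps P_\eps).
\]
\end{lemma}

\begin{proof}
Put
\[
X=\sum_iq_i^2x_i,\quad\sigma=\sum_iq_i^3,\quad
\rho=\sqrt{1-\eps^2\sigma},\quad\kappa=-\frac{\eps}{1+\rho},\quad
w=t+\kappa X.
\]
Expanding gives
\begin{align*}
\eps^{-1}\sum_i(x_i+\eps q_iw)^3
&=\eps^{-1}F+3wQ+3\eps w^2X+\eps^2\sigma w^3,\\
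\rho^{-1}(\rho w+\kappa X)^3
&=\rho^2w^3+3\rho\kappa w^2X+3\kappa^2wX^2+\rho^{-1}\kappa^3X^3.
\end{align*}
Since $\rho^2+\eps^2\sigma=1$, $\eps+\rho\kappa=-\kappa$ and
$w-\kappa X=t$, these $m+1$ cubes add up to
\[
t^3+3tQ+\eps^{-1}F+P_\eps,\qquad
P_\eps=3\kappa XQ+(1+\rho^{-1})\kappa^3X^3.
\]
Subtracting them from $t^3+3tQ+G$ leaves
$-\eps^{-1}(F-\eps G+\eps P_\eps)$.
\end{proof}

\subsection{Cubics near the Fermat cubic}

Perturbing the $m$ cubes of $F$ reaches, to first order, all monomials
except the squarefree ones. We reach those with additional cubes indexed by
the complement of Mantel's extremal triangle-free graph.

\begin{lemma}[A neighborhood of the Fermat cubic]\label{lem:fermat}
Every cubic in some neighborhood of $F$ in $\Sym^3(\set W)$ has symmetric
rank at most $m+\lfloor(m-1)^2/4\rfloor$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of pairs $i<j$ in $\{1,\dots,m\}$ of equal parity.
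Then $|\Gamma|=\lfloor(m-1)^2/4\rfloor$, and any three distinct indices
contain a pair from $\Gamma$. For $\eta\in\RR$ and $u_i,z_{ij}\in\set W$,
define
\[
\Psi_\eta(u,z)=\sum_i\bigl(3x_i^2u_i+3\eta x_iu_i^2+\eta^2u_i^3\bigr)
+\sum_{ij\in\Gamma}z_{ij}^3.
\]
Then $F+\eta\Psi_\eta(u,z)=\sum_i(x_i+\eta u_i)^3+\eta\sum_{ij\in\Gamma}z_{ij}^3$
is a sum of $m+|\Gamma|$ cubes.

Take $z_{ij}=x_i+x_j$. As $z_{ij}^3\in x_i^2\set W+x_j^2\set W$, there is
$u$ with $\Psi_0(u,z)=0$. The differential of $\Psi_0$ at this point has
image
\[
\sum_ix_i^2\set W+\sum_{ij\in\Gamma}(x_i+x_j)^2\set W
=\sum_ix_i^2\set W+\sum_{ij\in\Gamma}x_ix_j\set W,
\]
which contains every cubic monomial. By the implicit function theorem, the
equation $\Psi_\eta(u,z)=R$ is solvable for all $(\eta,R)$ near $(0,0)$.
For a fixed small $\eta\ne0$, the cubics $F+\eta R$ fill a neighborhood of
$F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
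The case $n=1$ is trivial. For $n=m+1\ge2$, Lemmas~\ref{lem:reduce}
and~\ref{lem:fermat} with $\eps$ small give
\[
s(f)\le(m+1)+m+\lfloor(m-1)^2/4\rfloor=2n-1+\lfloor(n-2)^2/4\rfloor.
\qedhere
\]
\end{proof}

\begin{remark}[Comparison with known maximum-rank estimates]
Let $g_3(n)$ be the generic complex Waring rank. The bounds
$\Mthree(n)\le2g_3(n)$ of \cite{BT} and $\Mthree(n)\le2g_3(n-1)+1$ of
\cite{Li} grow like $n^2/3$. Proposition~\ref{prop:max} grows like $n^2/4$.
It also gives $\Mthree(6)\le15$, where \cite{Li} obtains $16$ by a separate
topological argument.
\end{remark}

\subsection{Saving a cube in four variables}

For $n=4$, Proposition~\ref{prop:max} gives eight cubes. The eighth serves
only to reach the monomial $x_1x_2x_3$. A quarter turn reverses the sign of
that monomial, so the intermediate value theorem will remove the need for
this cube, except on one explicit family.

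Let $m=3$ and suppose that $Q$ is nondegenerate. A \emph{frame} is a basis
$x_1,x_2,x_3$ of $\set W$ in which $Q=\sum_iq_ix_i^2$ with $q_i=\pm1$.
In a given frame, $[M]G$ denotes the coefficient of the monomial $M$ in $G$.

\begin{lemma}[The exceptional family]\label{lem:frames}
If $G\in\Sym^3(\set W)$ satisfies $[x_1x_2x_3]G=0$ in every frame, then
$G=LQ$ for some $L\in\set W$.
\end{lemma}

\begin{proof}
The cubics with this property form a vector space $\set N$, which contains
$Q\set W$ and is invariant under the isometries of $Q$. Fix a frame. The
derivations $D_{ij}=q_ix_i\partial_j-q_jx_j\partial_i$ annihilate $Q$. They
therefore generate groups of isometries and preserve $\set N$. For
$\{i,j,k\}=\{1,2,3\}$, the equation $[x_1x_2x_3]D_{ij}G=0$ reads
\begin{equation}\label{eq:coeff}
q_i\,[x_j^2x_k]G=q_j\,[x_i^2x_k]G\qquad(G\in\set N).
\end{equation}
Hence $G-LQ=\sum_ip_ix_i^3$ for some $L\in\set W$ and $p_i\in\RR$. This
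difference lies in $\set N$, and so does its image
$3q_ip_jx_ix_j^2-3q_jp_ix_i^2x_j$ under $D_{ij}$. The image has no term
$x_k^2x_i$, so by \eqref{eq:coeff} it has no term $x_j^2x_i$. Thus $p_j=0$
for every $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
For $n\le3$, this is Proposition~\ref{prop:max}. Let $f$ be a cubic in four
variables. If its Hessian determinant vanishes identically, then $f$ is
ternary by the Gordan--Noether theorem, and $s(f)\le5$. Otherwise choose
the point defining \eqref{eq:normal} so that the Hessian determinant is
also nonzero there. The Hessian matrix on the $t$-axis is
$6t\operatorname{diag}(1,q_1,q_2,q_3)$, so $Q$ is nondegenerate.

\smallskip
\noindent\emph{Case 1: $[x_1x_2x_3]G\ne0$ in some frame.}
Use this frame, numbered so that $q_1=q_2$. For $0\le\theta\le\pi/2$, put
\[
G_\theta=G(x_1\cos\theta-x_2\sin\theta,\ x_1\sin\theta+x_2\cos\theta,\ x_3),
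\qquad R_{\theta,\eps}=F-\eps G_\theta+\eps P_\eps.
\]
The rotation fixes $Q$, so Lemma~\ref{lem:reduce} gives
\begin{equation}\label{eq:rotate}
s(f)=s(t^3+3tQ+G_\theta)\le4+s(R_{\theta,\eps}).
\end{equation}
The map $\set W^3\times\RR\to\Sym^3(\set W)$ given by
\[
(y_1,y_2,y_3,\tau)\longmapsto y_1^3+y_2^3+y_3^3+\tau x_1x_2x_3
\]
has bijective differential at $(x_1,x_2,x_3,0)$. The last component of its
local inverse is a smooth function $\tau$ near $F$ with differential
$R\mapsto[x_1x_2x_3]R$ at $F$. It satisfies $\tau(F)=0$, and $s(R)\le3$
whenever $\tau(R)=0$. Uniformly in $\theta$,
\[
\tau(R_{\theta,\eps})=-\eps\,[x_1x_2x_3]G_\theta+O(\eps^2).
\]
Now $[x_1x_2x_3]G_{\pi/2}=-[x_1x_2x_3]G_0\ne0$. For a fixed small
$\eps\ne0$, the continuous function $\theta\mapsto\tau(R_{\theta,\eps})$
therefore changes sign on $[0,\pi/2]$. At one of its zeros,
\eqref{eq:rotate} gives $s(f)\le7$.

\smallskip
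\noindent\emph{Case 2: $[x_1x_2x_3]G=0$ in every frame.}
By Lemma~\ref{lem:frames}, $f=t^3+uQ$ with $u=3t+L$ and $L\in\set W$. The
standard identity
\[
(x+\lambda u)^3-(x-\lambda u)^3=6\lambda\bigl(ux^2+\tfrac13\lambda^2u^3\bigr)
\]
shows that $ux^2+\nu u^3$ is a sum of two cubes for every $\nu>0$; see
\cite{CGV} for the ranks of reducible cubics in general. If $Q$ is
indefinite, choose $\nu_i>0$ with $\sum_iq_i\nu_i=0$. Then
\[
f=t^3+\sum_{i=1}^3q_i(ux_i^2+\nu_iu^3)
\]
is a sum of seven cubes. If $Q$ is definite, choose a frame with
$L\in\RR x_1$. Then $f-\sum_{i=2}^3q_i(ux_i^2+u^3)$ is a cubic in $t$ and
$x_1$, so $s(f)\le4+\Mthree(2)\le7$.
\end{proof}

\section{Proofs of the two bounds}\label{sec:assembly}

Both theorems are trivial for the zero tensor, so let $\T\ne0$. Abbreviate
$r=r(\T)$, $d=d(\T)$ and $e=e(\T)$.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Apply Proposition~\ref{prop:split} to a minimum CP decomposition, obtaining
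symmetric blocks $\T_1,\dots,\T_k$. Let $r_j,d_j,e_j$ be the CP rank,
essential dimension and excess of $\T_j$. A partial sum of a minimum
decomposition is again minimum. Hence $r=\sum_jr_j$ and $r_j\ge2d_j-1$, that
is, $d_j\le e_j+1$. Subadditivity of $d$ and $s$ gives
\[
\sum_je_j\le e,\qquad\Delta(\T)\le\sum_j\Delta(\T_j).
\]
If $e_j\le3$, then $d_j\le4$, and Proposition~\ref{prop:small} gives
$s(\T_j)\le2d_j-1\le r_j$. Thus $\Delta(\T_j)=0$. If $e_j\ge4$, then
\eqref{eq:four} gives
\[
\Delta(\T_j)\le3r_j=3(d_j+e_j)\le6e_j+3\le7e_j.
\]
Summing proves $\Delta(\T)\le7e$. If $e\le3$, then every $e_j\le3$, and
$\Delta(\T)=0$. Finally, $7e\le9e-3$ for $e\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
By Proposition~\ref{prop:max}, $s(\T)\le d+\lfloor d^2/4\rfloor$.
Subtracting $r=d+e$ gives $\Delta(\T)\le\lfloor d^2/4\rfloor-e$. By
\eqref{eq:four}, we also have $\Delta(\T)\le\frac34s(\T)\le3d(d+4)/16$.

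If $e\le3$, then $\Delta(\T)=0\le\Cd(d)$ by Theorem~\ref{thm:excess}. If
$e\ge4$, then $\Delta(\T)\le d^2/4-4$. This is smaller than $(d^2+d+6)/4$,
and it is smaller than the other branch of $\Cd$ because
\[
\frac{d^2-4d+10}{3}-\Bigl(\frac{d^2}4-4\Bigr)=\frac{(d-8)^2+24}{12}>0.
\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Both bounds in \eqref{eq:Li} follow from the splitting into blocks with
$r\ge2d-1$ and from estimates for the maximum real Waring rank. The argument
lowers the linear coefficient from $9$ to $7$ and the leading quadratic
coefficient from $1/4$ to $3/16$. The auxiliary estimate
$\Delta(\T)\le\Mthree(d-1)-d+1$ of \cite{Li} is neither needed nor reproved.

The splitting also isolates the next case. If $e(\T)=4$, a block with
nonzero gap must have essential dimension five and CP rank nine. The gap
therefore vanishes for all tensors of excess four exactly when the
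following question has a positive answer.

\begin{problem}
Is every real symmetric third-order tensor of essential dimension five and
CP rank nine a sum of nine real cubes?
\end{problem}

\end{document}
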